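\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,tikz}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\U}{\mathcal{U}_Q(\mathfrak{gl}_n)}
\newcommand{\BN}{\mathrm{BN}}
\newcommand{\SB}{\mathrm{SpecBim}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Burn}{\underline{\mathscr{B}}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\sX}{\mathscr{X}}
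\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Lt}{\otimes^{\mathbb{L}}}
\newcommand{\Lw}{\wedge^{\mathbb{L}}}

\title{Spectral 2-actions from a spectral Bar-Natan 2-category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dranowski, Guo, Lauda, and Manion showed that the spectral arc algebras of Lawson--Lipshitz--Sarkar carry a 2-representation of categorified quantum $\mathfrak{gl}_n$ over $\F$. We prove this directly from the definition of these algebras, without the functoriality and gluing theorems for Khovanov spectra. The construction that produces the spectral arc algebras also produces a strict spectral 2-category whose $\pi_0$ is Bar-Natan's 2-category of dotted cobordisms. The 2-representation is then obtained by composition in this 2-category, and no relation between maps of spectra has to be checked.
\end{abstract}

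\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Khovanov homology has a stable homotopy refinement \cite{LS,HKK}, and so do the algebraic objects that extend it to tangles. Lawson--Lipshitz--Sarkar \cite{LLS-KST} lift Khovanov's arc algebra $H^m$ \cite{Kh} to a spectral category $\sH^m$, and the bimodule of a tangle $T$ to a spectral bimodule $\sX(T)$. On the algebraic side, skew Howe duality organizes the arc algebras and their cup and cap bimodules into a 2-representation of the categorified quantum group $\U$ \cite{BS,LQR,QR}. This paper concerns the spectral lift of that 2-representation.

\subsection{Spectral 2-actions}

Let $\SB$ be the 2-category of spectral categories, spectral bimodules, and morphisms in the stable homotopy categories of bimodules. A superscript $\F$ indicates that all groups of 2-morphisms have been tensored with $\F$. We give a new proof of the main theorem of Dranowski--Guo--Lauda--Manion, whose conventions for $\U$ we follow.

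\begin{maintheorem}[\cite{DGLM}]\label{thm:A}
There is an $\F$-linear 2-functor $\U^{\F}\to\SB^{\F}$ with the following values. A weight $\vec k\in\{0,1,2\}^n$ with $2m$ entries equal to one goes to $\sH^m$, and every other weight goes to zero. Between weights of the first kind, $\mathcal{E}_i\mathbf{1}_{\vec k}$ and $\mathcal{F}_i\mathbf{1}_{\vec k}$ go to the bimodules $\sX(T)$ of the flat tangles underlying their ladder webs.
\end{maintheorem}

The algebraic 2-representation factors through Bar-Natan's 2-category $\BN$ of flat tangles and dotted cobordisms, so the problem is to make $\BN$ act on the $\sH^m$. The proof in \cite{DGLM} assigns a map of spectral bimodules to each cobordism and then checks the relations. It uses the gluing theorem \cite[Theorem 5]{LLS-KST}, the spectral neck-cutting and sphere relations \cite[Section 7]{LLS-func}, and isotopy invariance up to sign \cite[Theorem 6]{LLS-func}. The last of these is the main result of \cite{LLS-func}. Its proof requires a planar gluing theory for spectral multimodules, a duality theorem, and an analysis of movie moves.

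We use none of these results. Our inputs are the definition of $\sH^m$ and $\sX(T)$, the theorems of Elmendorf--Mandell on which that definition rests, and the algebraic foamation 2-functor, which is also the starting point of \cite{DGLM}.

\subsection{A spectral Bar-Natan 2-category}

The idea is to spectrify all of $\BN$ at once.

\begin{maintheorem}\label{thm:B}
There is a strict 2-category $\sC$, with a symmetric spectrum of 2-morphisms between any two parallel 1-morphisms, such that $\pi_0\sC\cong\BN$. As $a$ and $b$ range over crossingless matchings, the spectra $\sC(a,b)$ form $\sH^m$ and the spectra $\sC(aT,b)$ form $\sX(T)$. Composition in $\sC$ defines a $\Z$-linear 2-functor
\[
\Phi\colon\BN\to\SB,\qquad m\mapsto\sH^m,\quad T\mapsto\sX(T).
\]
\end{maintheorem}

Each spectrum $\sC(u,v)$ is equivalent to a wedge of copies of $\Sph$, and a dotted cobordism determines an element of its $\pi_0$. Isotopy invariance and the Bar-Natan relations already hold in this free abelian group. They therefore hold for the bimodule maps obtained by multiplying by its elements.

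To build $\sC$, we associate a surface to each string diagram and apply the rule of Hu--Kriz--Kriz, which attaches a two-element set to each genus-one component. The one possible obstruction is a symmetry of the diagram that exchanges the two elements. Lemma~\ref{lem:rigid} excludes this: an exchange would reverse a total order on the first homology of a torus, while every symmetry fixes a nonzero class.

\subsection{Signs and \texorpdfstring{$\mathfrak{gl}_2$}{gl2}-foams}

There is no sign ambiguity in Theorem~\ref{thm:B}, so $\F$ is needed only in the algebraic passage from foams to cobordisms. Beliakova--Hogancamp--Putyra--Wehrli \cite{BHPW} have carried out that passage over $\Z$. Their result gives an integral lift of the kind sought in \cite{DGLM}.

\begin{maincorollary}\label{cor:C}
There is a $\Z$-linear 2-functor $\U\to\SB$ with the values on objects and 1-morphisms given in Theorem~\ref{thm:A}.
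\end{maincorollary}

\subsection{Further remarks}

\begin{remark}
Section~\ref{sec:states} is a reformulation, with proofs, of the construction of \cite{HKK} as presented in \cite[Section 2.11]{LLS-KST}. The strategy of restricting to surfaces that are too rigid to have monodromy comes from the divided cobordisms of \cite{LLS-KST}. The frames of \cite{DGLM} are the surfaces that we attach to diagrams with a single column of boxes. String diagrams are used as in \cite{JS}, and the representation of $\sC$ on the categories $\sC(0,m)$ is a spectral version of the tautological functors of \cite{BN}. Stoffregen--Willis \cite{SW} define a related spectral Temperley--Lieb category, consisting of modules over spectral arc algebras, using the multimodules of \cite{LLS-func}.
\end{remark}

\begin{remark}
On homology, our 2-morphisms induce the usual cobordism maps, as do those of \cite{DGLM}. Theorem~\ref{thm:A} does not require a comparison of homotopy classes with the maps of \cite{LLS-func}, and we do not make one. We also do not treat the results and conjecture of \cite{DGLM} on the signed Burnside category, which are separate from Theorem~\ref{thm:A}.
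\end{remark}

\subsection{Outline}

Section~\ref{sec:prelim} fixes notation and states the homotopy theory we use. Section~\ref{sec:states} associates correspondences to embedded surfaces. In Section~\ref{sec:diagrams} we construct $\sC$ and find $\sH^m$ and $\sX(T)$ inside it. Section~\ref{sec:rep} constructs $\Phi$ and deduces Theorem~\ref{thm:A} and Corollary~\ref{cor:C}. Quantum gradings are suppressed until Remark~\ref{rem:grading}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Flat tangles and dotted cobordisms}

Let $V$ be the TQFT of the Frobenius algebra $\Z[X]/(X^2)$ with counit $1\mapsto0$, $X\mapsto1$. A dot acts as multiplication by $X$.

Put $[2m]_{\mathrm{std}}=\{j/(2m+1):1\le j\le 2m\}$. A \emph{flat $(2m,2m')$-tangle} is a compact 1-manifold properly embedded in $[0,1]\times(0,1)$, horizontal near its boundary, with ends $\{0\}\times[2m]_{\mathrm{std}}$ and $\{1\}\times[2m']_{\mathrm{std}}$. Fix a set $\mathsf B_m$ of flat $(0,2m)$-tangles representing the crossingless matchings.

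A \emph{word} $m\to m'$ is a composable sequence of flat tangles, read from left to right. It may be empty if $m=m'$. Given two words $u,v\colon m\to m'$, joining their corresponding endpoints gives a closed 1-manifold $u\bar v$. Let $\Lambda(u,v)$ be the set of labelings of its circles by $1$ or $X$. This is a basis of $V(u\bar v)$.

\begin{definition}[cf.\ Section 11.2 of \cite{BN}]
The 2-category $\BN$ has the integers $m\ge0$ as objects and words as 1-morphisms. The group $\BN(u,v)$ of 2-morphisms \emph{from $v$ to $u$} is generated by orientable dotted cobordisms, up to diffeomorphism rel boundary, subject to the following local relations.
\begin{itemize}
\item An undotted sphere is $0$, and a sphere with one dot is $1$.
\item A component with two dots is $0$.
\item A neck is the sum of the two ways of cutting it and dotting one of the new disks.
\end{itemize}
\end{definition}

Cutting necks along the boundary shows that $\BN(u,v)$ is spanned by unions of disks with at most one dot each. Hence applying $V$ gives an isomorphism
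\begin{equation}\label{eq:BN}
\BN(u,v)\cong V(u\bar v).
\end{equation}
The same relations split a closed circle into two copies of the empty tangle. Thus every word $0\to m$ is a finite direct sum of elements of $\mathsf B_m$.

\subsection{The Burnside multicategory and \texorpdfstring{$K$}{K}-theory}

Our multicategories are symmetric; a non-symmetric one is made symmetric by freely permuting inputs. Groupoids are regarded as simplicial sets through their nerves.

\begin{theorem}[Theorems 1.1, 1.3, and 1.4 of \cite{EM}]\label{thm:EM}\leavevmode
\begin{enumerate}
\item $K$-theory is a simplicially enriched multifunctor from small permutative categories to symmetric spectra.
\item Let $p\colon\widetilde{\mathcal M}\to\mathcal M$ be a multifunctor of small simplicial multicategories that is bijective on objects and a weak equivalence on multimorphism spaces. Then $p^*$ is an equivalence between the homotopy categories of multifunctors to symmetric spectra, formed with respect to objectwise stable equivalences.
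\end{enumerate}
\end{theorem}

In the situation of (2), a multifunctor $G$ from $\widetilde{\mathcal M}$ to spectra has a \emph{rectification}. This is a multifunctor $R$ on $\mathcal M$ together with an isomorphism $p^*R\cong G$ in the homotopy category. It is unique up to a unique compatible isomorphism in the homotopy category.

For a finite set $Y$, let $\mathrm{Sets}/Y$ be a small permutative model of the groupoid of finite sets over $Y$. It is equivalent to the free permutative category on $Y$. Evaluation on one-point sets therefore gives an equivalence from the groupoid of multilinear functors
\[
\mathrm{Sets}/Y_1\times\dots\times\mathrm{Sets}/Y_k\to\mathrm{Sets}/Y
\]
with invertible distributivity maps to the groupoid of finite correspondences $Y\leftarrow A\to Y_1\times\dots\times Y_k$. Composition of functors corresponds to fiber product.

\begin{definition}[cf.\ Section 3.2.1 of \cite{LLS-KST}]
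The \emph{Burnside multicategory} $\Burn$ has finite sets as objects and these groupoids of multilinear functors as multimorphisms. We refer to the functors by their correspondences.
\end{definition}

In this model composition is strictly associative and equivariant, and the passage to spectra in \cite{LLS-KST} factors through it. By the Barratt--Priddy--Quillen theorem, $K(\mathrm{Sets}/Y)\simeq\bigvee_Y\Sph$. Its $\pi_0$ is the free abelian group on $Y$, and a correspondence acts on $\pi_0$ by its matrix of cardinalities. Throughout, $\pi_0$ means maps from $\Sph$ in the stable homotopy category.

\subsection{Spectral bimodules}

We use the standard homotopy theory of spectral categories and their modules \cite{BM}. Every spectral category receives a weak equivalence from one with the same objects and cofibrant morphism spectra, and derived tensor products are formed after such a replacement. The natural maps from derived to underived tensor products respect the associativity and unit isomorphisms. Consequently, a strictly commuting diagram of multilinear maps also commutes in the derived sense.

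\begin{definition}[cf.\ Section 6.1 of \cite{DGLM}]
The objects of $\SB$ are spectral categories with finitely many objects and with morphism spectra equivalent to finite spectra. A 1-morphism is a composable sequence of bimodules. A 2-morphism is a morphism between the derived tensor products of two sequences, in the homotopy category of bimodules.
\end{definition}

\section{States on embedded surfaces}\label{sec:states}

In this section a \emph{surface} is a compact, oriented, piecewise smooth surface $\Sigma\subset S^3$ whose boundary circles can be capped by disjoint disks to give a closed embedded surface $\widehat\Sigma$. The \emph{black side} of a component of $\widehat\Sigma$ is the side of which it is the oriented boundary.

Suppose that $\Sigma$ is connected of genus one, and put
\[
H(\Sigma)=H_1(\Sigma)/H_1(\partial\Sigma)=H_1(\widehat\Sigma)\cong\Z^2.
\]
Let $B$ and $W$ be the black and white sides of $\widehat\Sigma$. By Mayer--Vietoris and Alexander duality, $H(\Sigma)\cong H_1(B)\oplus H_1(W)$, and the summands are infinite cyclic groups paired perfectly by linking number. Let $L(\Sigma)$ be the kernel of $H(\Sigma)\to H_1(B)$. It consists of the classes whose black pushoff has linking number zero with every cycle in $\Sigma$, so it does not depend on the capping disks.

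A generator $g$ of $H(\Sigma)/L(\Sigma)$ orders $H(\Sigma)$ lexicographically. Namely, a class $c$ is \emph{$g$-positive} if its image in the quotient is a positive multiple of $g$, or if $c\in L(\Sigma)$ and the intersection number $g\cdot c$ is positive. Then
\begin{equation}\label{eq:positive}
\text{each nonzero $c\in H(\Sigma)$ is $g$-positive for exactly one of the two generators $g$.}
\end{equation}

An \emph{arrow} on a circle in a surface is a coorientation of the circle in that surface. Given arrows on the boundary of a connected surface $P$, its \emph{weight} is
\[
w(P)=\operatorname{genus}(P)+\#\{\text{arrows pointing into }P\}.
\]

\begin{definition}
A \emph{state} on a surface $\Sigma$ consists of
\begin{itemize}
\item an arrow on each boundary circle, such that every component has weight one;
\item a generator of $H(P)/L(P)$ for each genus-one component $P$.
\end{itemize}
We write $\St(\Sigma)$ for the set of states.
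\end{definition}

When $\Sigma$ is a cobordism, read an arrow pointing forward in time as the label $X$ and one pointing backward as the label $1$. Then $\St(\Sigma)$ is a correspondence from labelings of the inputs to labelings of the outputs. \emph{Its matrix of cardinalities is $V(\Sigma)$.} Indeed, for a connected cobordism of genus $r$, a matrix entry of $V$ is $2^r$ if
\[
r+\#\{\text{inputs labeled }X\}+\#\{\text{outputs labeled }1\}=1,
\]
and is zero otherwise.

Since surfaces are oriented, a quarter turn converts an arrow into an orientation of its circle. We fix the direction of the turn so that, for a cobordism in $[0,1]\times\mathbb R^2$, a circle labeled $1$ in a time slice is oriented as the boundary of the black part of that slice.

\begin{lemma}\label{lem:glue}
Let $\Sigma$ be cut along disjoint circles into surfaces $\Sigma_j$. There is a canonical bijection $\gamma$ from the set of families of states on the $\Sigma_j$ whose arrows agree along the cuts to $\St(\Sigma)$. It preserves the arrows on $\partial\Sigma$. Gluing in two stages gives the same bijection as gluing in one.
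\end{lemma}

\begin{proof}
We may assume that $\Sigma$ is connected, and we fix the arrows on $\partial\Sigma$. Let $G$ be the graph with a vertex for each connected piece and an edge for each cut, and let $s$ be its number of vertices. The genus of $\Sigma$ is $b_1(G)$ plus the sum of the genera of the pieces. An arrow on a cut points into exactly one piece, so
\[
\sum_{P}w(P)=w(\Sigma)+s-1.
\]
Both sets are therefore empty unless $w(\Sigma)=1$. If $w(\Sigma)=1$, there are three cases.
\begin{enumerate}
\item $\Sigma$ has genus zero. Then $G$ is a tree and one piece contains the inward boundary arrow. The arrows on the cuts must all point away from that piece, so both sets have one element.
\item Some piece $P$ has genus one. Then $G$ is a tree and the arrows must all point away from $P$. Inclusion gives an isomorphism $H(P)\cong H(\Sigma)$. It preserves intersection and linking numbers, hence also $L$ and positivity. We let $\gamma$ transport the generator along it.
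\item $\Sigma$ has genus one and all pieces are planar. Then $G$ has one cycle, and each vertex needs exactly one incoming edge. There are two solutions: the arrows run around the cycle in either direction, and point away from it elsewhere. The cuts on the cycle are exactly the nonseparating cuts. They are parallel in the torus $\widehat\Sigma$, and when oriented by their arrows they all represent the same class $c\neq0$. The other solution gives $-c$. We let $\gamma$ choose the generator for which $c$ is positive. This is a bijection by \eqref{eq:positive}.
\end{enumerate}

Now glue in two stages. Only genus one needs discussion. If a component $P'$ of genus one is present after the first stage, the rule in (2) or (3) that determines its generator is preserved by $H(P')\cong H(\Sigma)$. Otherwise the second stage is in case (3). It then uses a nonseparating circle that is one of the original cuts, with the same arrow. In either case the result agrees with gluing in one stage.
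\end{proof}

\begin{remark}\label{rem:HKK}
For cobordisms in $[0,1]\times\mathbb R^2$, oriented by the checkerboard coloring, $(\St,\gamma)$ is the functor $V_{\mathrm{HKK}}$ of \cite[Section 2.11]{LLS-KST}. That functor assigns to a genus-one component the generators of $H_1(B)=H/L$. In case (3) it takes a cut $C$ on the cycle labeled $1$. It chooses the generator $[C]$ if $[C]\notin L$, and otherwise the generator $g$ with $g\cdot C=1$. Both prescriptions make $C$ positive.
\end{remark}

\section{String diagrams and the spectrification of \texorpdfstring{$\BN$}{BN}}\label{sec:diagrams}

\subsection{A multicategory of diagrams}

For parallel words $u,v$, let $Q(u,v)$ be the unit square with disjoint intervals marked in the interiors of its top and bottom edges. Those on top are labeled in order by the tangles of $u$, and those on the bottom by the tangles of $v$.

A \emph{ribbon} is a set $\{(x,y):y_0\le y\le y_1,\ \ell(y)\le x\le r(y)\}$, where $y_0<y_1$ and the functions $\ell<r$ are piecewise smooth. Its \emph{transverse coordinate} is $t=(x-\ell(y))/(r(y)-\ell(y))$.

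\begin{definition}
A \emph{diagram} with inputs $(u_1,v_1),\dots,(u_k,v_k)$, where $k\ge0$, and output $(u,v)$ consists of the following data in $Q(u,v)$.
\begin{itemize}
\item Disjoint numbered \emph{boxes} in the interior. The $i$th box is a copy of $Q(u_i,v_i)$, translated and positively rescaled in each coordinate.
\item Disjoint ribbons, which meet the boxes and the outer boundary exactly in their ends. The ends are the marked intervals, each used once. Both ends of a ribbon carry the same tangle, which labels the ribbon.
\item A label $m\ge0$ on each remaining region. A ribbon or box of type $m\to m'$ has $m$ along its left side and $m'$ along its right side, and so does the outer square.
\end{itemize}
An \emph{equivalence} of diagrams is a homeomorphism of the square that fixes the boundary, commutes with the parametrizations of the boxes, takes ribbons to ribbons preserving $t$, and preserves all labels.
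\end{definition}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[rib/.style={line width=5pt,gray!45},every node/.style={font=\small}]
\begin{scope}
\draw[rib] (1.5,0)--(1.5,3);
\draw (0,0) rectangle (3,3);
\draw[fill=white] (.9,1.8) rectangle (2.1,2.4);
\draw[fill=white] (.9,.6) rectangle (2.1,1.2);
\node at (1.85,2.7) {$u$}; \node at (1.85,1.5) {$v$}; \node at (1.85,.3) {$w$};
\end{scope}
\begin{scope}[xshift=4cm]
\draw[rib] (.85,0)--(.85,3); \draw[rib] (2.15,0)--(2.15,3);
\draw (0,0) rectangle (3,3);
\draw[fill=white] (.4,1.2) rectangle (1.3,1.8);
\draw[fill=white] (1.7,1.2) rectangle (2.6,1.8);
\node at (1.2,2.4) {$u$}; \node at (1.2,.6) {$v$};
\node at (2.55,2.44) {$u'$}; \node at (2.55,.64) {$v'$};
\end{scope}
\begin{scope}[xshift=8cm]
\draw[rib] (1.4,0)--(1.4,3); \draw[rib] (2.6,1.5)--(2.6,3);
\draw (0,0) rectangle (3.6,3);
\draw[fill=white] (1,2.15) rectangle (1.8,2.5);
\draw[fill=white] (1,1.32) rectangle (3,1.68);
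\draw[fill=white] (1,.5) rectangle (1.8,.85);
\node at (1.05,2.75) {$a_0$}; \node at (1.05,1.9) {$a_1$};
\node at (1.05,1.08) {$b_0$}; \node at (1.05,.25) {$b_1$};
\node at (2.95,2.4) {$T$};
\node at (.4,1.5) {$0$}; \node at (2.15,2.35) {$m$}; \node at (2.7,.65) {$m'$};
\end{scope}
\end{tikzpicture}
\caption{The diagrams for vertical composition, for horizontal composition, and for the two actions on $\sX(T)$.}
\label{fig:diagrams}
\end{figure}

Equivalence classes of diagrams are the multimorphisms of a small multicategory $\cP$ whose objects are pairs of parallel words. Composition is substitution into boxes, and permutations renumber the boxes. The identity has one box, whose intervals are joined to the corresponding intervals of the square.

A multifunctor $\sC$ from $\cP$ to spectra is in particular a strict spectral 2-category with the objects and 1-morphisms of $\BN$. The first two diagrams of Figure~\ref{fig:diagrams} and the diagrams without boxes give maps
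\[
\sC(u,v)\wedge\sC(v,w)\to\sC(u,w),\quad
\sC(u,v)\wedge\sC(u',v')\to\sC(uu',vv'),\quad
\Sph\to\sC(u,u).
\]
We write these as $xy$, $x*y$, and $1_u$. They satisfy the associativity and unit laws, $1_u*1_v=1_{uv}$, and the interchange law $(x*x')(y*y')=xy*x'y'$, because in each case the two sides are given by equivalent diagrams. Formulas with elements always abbreviate equalities of maps out of smash products.

\subsection{The surface of a diagram}

\begin{definition}
For a diagram $D$, let $\Sigma(D)\subset[0,1]^2\times(0,1)$ be the set with the following fibers over the square.
\begin{itemize}
\item Over the interior of a box, the fiber is empty.
\item Over the closure of a region labeled $m$, the fiber is $[2m]_{\mathrm{std}}$.
\item Over a point with coordinate $t$ in a ribbon labeled $T$, the fiber is $\{z:(t,z)\in T\}$.
\end{itemize}
\end{definition}

Thus $\Sigma(D)$ consists of parallel sheets over the regions, joined by a copy of $T\times[0,1]$ over each ribbon. It is a cobordism from $\coprod u_i\bar v_i$ to $u\bar v$. Its input circles can be capped inside the balls $(\text{box})\times[0,1]$, and its output circles outside the cube $[0,1]^3$. Orient it as the boundary of the black part of the checkerboard coloring that is white at $z=0$. It is then a surface in the sense of Section~\ref{sec:states}, and
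\[
\St(D):=\St(\Sigma(D))
\]
is a correspondence from $\prod\Lambda(u_i,v_i)$ to $\Lambda(u,v)$. Substituting diagrams glues their surfaces.

If $h\colon D\to D'$ is an equivalence, then $h\times\mathrm{id}$ takes $\Sigma(D)$ to $\Sigma(D')$ and preserves orientations and linking numbers. It therefore induces an isomorphism of correspondences $h_*\colon\St(D)\to\St(D')$.

\begin{lemma}\label{lem:rigid}
The isomorphism $h_*$ does not depend on $h$.
\end{lemma}

\begin{proof}
It suffices to show that a self-equivalence $h$ of $D$ acts trivially. Let $N\subset\Sigma(D)$ be the union of the boundary and the part lying over the ribbons. The map $h$ fixes the boundary. On each piece $T\times[0,1]$, it moves points only in the $[0,1]$ direction and fixes both ends. Hence $h|_N$ is homotopic to the identity of $N$.

Each component of $\Sigma(D)\setminus N$ is a sheet, homeomorphic to an open subset of the plane. In particular, every component of $\Sigma(D)$ meets $N$ and so is preserved by $h$. The boundary arrows are also preserved. It remains to consider the generator on a genus-one component $P$.

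Put $N_P=N\cap P$. We claim that $H_1(N_P)\to H_1(\widehat P)$ is nonzero. Otherwise $H_1(\widehat P)\to H_1(\widehat P,N_P)$ is injective, and by duality so is the restriction $H^1(\widehat P)\to H^1(\widehat P\setminus N_P)$. Cycles in $\widehat P\setminus N_P$ then span $H_1(\widehat P;\mathbb Q)$. But $\widehat P\setminus N_P$ is a disjoint union of planar sheets and open disks, so any two such cycles have intersection number zero. This is impossible in a torus.

It follows that $h$ fixes a nonzero class $c\in H(P)$. By \eqref{eq:positive} it fixes the generator for which $c$ is positive, and hence both generators.
\end{proof}

We can therefore identify the correspondences of equivalent diagrams, and we write $\St[D]$ for the result.

\subsection{Mapping to the Burnside multicategory}

Equivalences of diagrams can be substituted into one another, and $\gamma$ is natural for the resulting homeomorphisms. Lemma~\ref{lem:glue} thus gives well-defined isomorphisms
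\[
\gamma\colon\St[D]\circ(\St[D_1],\dots,\St[D_k])\to\St[D\circ(D_1,\dots,D_k)].
\]
They are associative by the last assertion of that lemma. They are equivariant because the numbering of the boxes plays no role in their definition. They are also unital. Indeed, the surface of an identity diagram is a union of cylinders, so its correspondence is canonically the identity. When these cylinders are glued to a surface, the inclusion and the equivalence that stretches a collar over them are homotopic, and so induce the same map on $H$.

\begin{definition}
Let $\widetilde\cP$ be the following groupoid-enriched multicategory.
\begin{itemize}
\item Its objects are those of $\cP$.
\item A multimorphism is a triple $([D],A,\alpha)$, where $[D]$ is a multimorphism of $\cP$, $A$ is a multimorphism of $\Burn$, and $\alpha\colon A\to\St[D]$ is an isomorphism of correspondences.
\item There is one 2-morphism between two triples with the same $[D]$, and none otherwise.
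\item The first two entries compose in $\cP$ and $\Burn$. The isomorphisms $\alpha$ are composed horizontally and then followed by $\gamma$.
\end{itemize}
\end{definition}

The three properties of $\gamma$ above are the multicategory axioms for $\widetilde\cP$. There are multifunctors
\[
\cP\xleftarrow{\ p\ }\widetilde\cP\xrightarrow{\ F\ }\Burn,
\]
where $p$ remembers $[D]$. The multifunctor $F$ sends $(u,v)$ to $\Lambda(u,v)$, a triple to $A$, and the 2-morphism $([D],A,\alpha)\to([D],A',\alpha')$ to $(\alpha')^{-1}\alpha$. The fibers of $p$ are nonempty contractible groupoids, so Theorem~\ref{thm:EM} applies.

\begin{definition}
The \emph{spectral Bar-Natan 2-category} $\sC$ is the rectification of $K\circ F$ along $p$.
\end{definition}

\begin{proposition}\label{prop:pi0}
There is an isomorphism of $\Z$-linear 2-categories $\pi_0\sC\cong\BN$.
\end{proposition}

\begin{proof}
We have $\pi_0\sC(u,v)=\Z\Lambda(u,v)=V(u\bar v)$. A diagram $D$ acts on these groups by the matrix of cardinalities of $\St(D)$, which is $V(\Sigma(D))$. In $\BN$, the composite described by $D$ is obtained by gluing the given cobordisms to the inputs of $\Sigma(D)$. Under \eqref{eq:BN}, this is also $V(\Sigma(D))$.
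\end{proof}

\subsection{Recovering the spectral arc algebras}

Let $\sA_m$ be the spectral category with objects $\mathsf B_m$ and morphism spectra $\sC(a,b)$. For a word $u\colon m\to m'$, define an $(\sA_m,\sA_{m'})$-bimodule by
\[
\sM_u(a,b)=\sC(au,b),\qquad x\cdot y\cdot z=(x*1_u)\,y\,z.
\]

We recall the definition of $\sH^m$ and $\sX(T)$ from \cite[Sections 3 and 4]{LLS-KST}, for a flat $(2m,2m')$-tangle $T$. The shape multicategory $\cT$ has objects $(a,a')$, $(a,T,b)$, and $(b,b')$, with $a,a'\in\mathsf B_m$ and $b,b'\in\mathsf B_{m'}$. Its multimorphisms are
\begin{equation}\label{eq:shape}
(a_0,a_1),\dots,(a_{k-1},a_k),(a_k,T,b_0),(b_0,b_1),\dots,(b_{l-1},b_l)\longrightarrow(a_0,T,b_l)
\end{equation}
and the analogous ones involving only $a$'s or only $b$'s. A multifunctor from $\cT$ to spectra is thus a pair of spectral categories and a bimodule. The thickening $\widetilde\cT$ has trees of such multimorphisms, with one change-of-tree 2-morphism between any two trees having the same composite. The multifunctor $\mathsf{MB}_T\colon\widetilde\cT\to\Burn$ is given as follows.
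\begin{itemize}
\item An object goes to the set of labelings of $a\bar a'$, $aT\bar b$, or $b\bar b'$.
\item A vertex goes to $V_{\mathrm{HKK}}$ of the standard cobordism, which replaces each $\bar a_i\sqcup a_i$ and $\bar b_j\sqcup b_j$ by an identity tangle using saddles. A vertex with no inputs uses the disks bounding $a\bar a$ or $b\bar b$. A tree goes to the composite over its vertices.
\item A change of tree goes to the bijection obtained by gluing, applying an isotopy, and ungluing. The cobordisms carry dividing arcs, traced out by marked points of the matchings and of $T$. Any isotopy rel boundary that respects these arcs may be used.
\end{itemize}
By definition, $(\sH^m,\sX(T),\sH^{m'})$ is the rectification of $K\circ\mathsf{MB}_T$.

\begin{proposition}\label{prop:compare}
There is an equivalence $(\sA_m,\sM_T,\sA_{m'})\simeq(\sH^m,\sX(T),\sH^{m'})$. Its restrictions to the two spectral categories do not depend on $T$.
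\end{proposition}

\begin{proof}
Define $j\colon\cT\to\cP$ by sending $(a,T,b)$ to $(aT,b)$ and each pair of matchings to itself. Send \eqref{eq:shape} to a column of boxes joined by ribbons $a_0,\dots,a_k,b_0,\dots,b_l$, with one more ribbon $T$ on the right, as in Figure~\ref{fig:diagrams}. The other multimorphisms go to columns without the ribbon $T$. Then $j^*\sC=(\sA_m,\sM_T,\sA_{m'})$.

The region to the left of a column $D$ is labeled $0$, so no part of $\Sigma(D)$ lies over it. Remove the boxes and this region, keeping a thin margin beside the ribbons. What remains is a disk. Identify it with a rectangle whose incoming side runs along the boxes from top to bottom, and whose outgoing side runs along the outer boundary. This presents $\Sigma(D)$ as a cobordism in a slab. We choose the orientation of $\mathbb R^3$, once for all diagrams, so that these identifications preserve orientation.

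In the rectangle, a ribbon $a$ between consecutive boxes is a U-turn based on the incoming side. Over it lies the standard saddle cobordism from $\bar a\sqcup a$ to the identity tangle. The other ribbons run straight across, and over them the cobordism is a product. If there are no boxes, the only ribbon is a U-turn based on the outgoing side, and over it lie the disks bounding $a\bar a$. So $\Sigma(D)$ is the standard cobordism, and its dividing arcs run along the ribbons at constant $t$.

Substitution of columns corresponds to stacking these cobordisms. By Remark~\ref{rem:HKK}, gluing therefore gives an isomorphism $\alpha_\tau\colon\mathsf{MB}_T(\tau)\to\St[D]$ for each tree $\tau$ with composite column $D$. These isomorphisms respect grafting of trees by Lemma~\ref{lem:glue}. For a change of tree, we may use the isotopy that slides the ribbons in the rectangle, changing the depths of U-turns and straightening zigzags while preserving $t$. Its final map is induced by an equivalence of diagrams. Hence the change-of-tree bijection from $\tau$ to $\tau'$ is $\alpha_{\tau'}^{-1}\alpha_\tau$.

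It follows that $\tau\mapsto([D],\mathsf{MB}_T(\tau),\alpha_\tau)$ is a multifunctor $\widetilde\cT\to\widetilde\cP$ covering $j$, whose composite with $F$ is $\mathsf{MB}_T$. Restricting $p^*\sC\cong K\circ F$ along it exhibits $j^*\sC$ as a rectification of $K\circ\mathsf{MB}_T$. On pairs of matchings the construction does not involve $T$. Both assertions now follow from uniqueness of rectifications.
\end{proof}

We may thus use $\sA_m$ and $\sM_T$ as our models of $\sH^m$ and $\sX(T)$. To pass to any other choice of rectifications, one conjugates by these equivalences.

\section{Spectral 2-representations}\label{sec:rep}

\subsection{The action of \texorpdfstring{$\BN$}{BN}}

Replace each $\sA_m$ by an equivalent spectral category with cofibrant morphism spectra, and restrict the bimodules $\sM_u$ to the replacements. Define
\begin{align*}
\rho&\colon\sC(u',u)\wedge\sM_u\to\sM_{u'}, & \rho(f,x)&=(1_a*f)\,x,\\
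\mu&\colon\sM_u\otimes_{\sA_m}\sM_v\to\sM_{uv}, & \mu(x,y)&=(x*1_v)\,y,
\end{align*}
where $u$ ends at $m$, $v$ starts at $m$, $x\in\sC(au,b)$, and $y\in\sC(bv,c)$. The 2-category axioms in $\sC$ show that these are well-defined bimodule maps, that both are strictly associative and unital, and that
\begin{equation}\label{eq:natural}
\mu(\rho(f,x),\rho(g,y))=\rho(f*g,\mu(x,y)).
\end{equation}
For example, by the interchange law both sides of \eqref{eq:natural} equal $(1_a*f*g)(x*1_v)\,y$.

\begin{lemma}\label{lem:tensor}
The map $\mu$ induces an equivalence $\sM_u\Lt_{\sA_m}\sM_v\to\sM_{uv}$.
\end{lemma}

\begin{proof}
Fix a matching $c$. For any word $w\colon0\to m$, the formula for $\mu$ gives a map
\[
\sC(w,-)\Lt_{\sA_m}\sM_v(-,c)\to\sC(wv,c).
\]
By Proposition~\ref{prop:pi0}, both sides are additive functors of $w$, from the category of words $0\to m$ in $\BN$ to the stable homotopy category. The map is natural in $w$. If $w\in\mathsf B_m$, then $\sC(w,-)$ is equivalent to a representable $\sA_m$-module, and the map is the Yoneda equivalence. Every $w$ is a finite direct sum of matchings, so the map is always an equivalence. Now take $w=au$.
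\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
By Propositions~\ref{prop:pi0} and \ref{prop:compare}, it remains to construct $\Phi$. For $f\in\BN(u',u)=\pi_0\sC(u',u)$, let $\phi(f)$ be the composite
\[
\sM_u\cong\Sph\Lw\sM_u\xrightarrow{\ f\wedge\mathrm{id}\ }\sC(u',u)\Lw\sM_u\xrightarrow{\ \rho\ }\sM_{u'}
\]
in the homotopy category of bimodules. This is additive in $f$, since the derived smash product is biadditive. It preserves identities and vertical composition, since $\rho$ is unital and associative. By \eqref{eq:natural},
\begin{equation}\label{eq:horizontal}
\mu\circ(\phi(f)\Lt\phi(g))=\phi(f*g)\circ\mu.
\end{equation}

Let $\Phi$ send $m$ to $\sA_m$ and a word $u=T_1\cdots T_k$ to the sequence $(\sM_{T_1},\dots,\sM_{T_k})$. By Lemma~\ref{lem:tensor}, iterating $\mu$ gives an isomorphism $\mu_u$ from the derived tensor product of this sequence to $\sM_u$. For the empty word, $\mu_u$ is the replacement map $\sA_m\to\sM_u$. Set
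\[
\Phi(f)=\mu_{u'}^{-1}\circ\phi(f)\circ\mu_u.
\]
This is linear and preserves identities and vertical composition. Associativity and unitality of $\mu$ give $\mu_{uv}=\mu\circ(\mu_u\Lt\mu_v)$. Together with \eqref{eq:horizontal}, this shows that $\Phi$ preserves horizontal composition.
\end{proof}

On $H_0\sM_u(a,b)=\pi_0\sM_u(a,b)=\BN(au,b)$, the map $\phi(f)$ is composition with $1_a*f$. This is Khovanov's map for the cobordism $f$.

\subsection{The categorified quantum group}

Adjoin a zero object to $\BN$, distinct from the integer $0$, and let $\Phi$ send it to the zero spectral category. We use Blanchet's $\mathfrak{gl}_2$-foams \cite{Bl} in their undeformed version, where two dots on a facet vanish and 2-labeled facets carry no dots. The algebraic input is the following.

\begin{theorem}[Section 3.1 of \cite{LQR}; see also Theorem 3.9 of \cite{QR}]\label{thm:foam}
There is a $\Z$-linear 2-functor from $\U$ to the 2-category of $\mathfrak{gl}_2$-webs and Blanchet foams. It sends a weight in $\{0,1,2\}^n$ to itself, any other weight to zero, and $\mathcal E_i\mathbf 1_{\vec k}$ and $\mathcal F_i\mathbf 1_{\vec k}$ to the ladder webs with one 1-labeled rung between the uprights $i$ and $i+1$.
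\end{theorem}

The references state this for $\mathfrak{sl}_n$, one value of $\sum k_i$ at a time. The 2-category $\U$ is the disjoint union of the parts on which that sum is constant.

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Send the parts with $\sum k_i$ odd to zero. On the others, apply Theorem~\ref{thm:foam} and then erase all 2-labeled points, edges, and facets. A weight with $2m$ ones becomes $m$, a sequence of ladders becomes a word, and a foam becomes a dotted cobordism.

Erasing respects both compositions. It also respects Blanchet's relations modulo $2$. The relations that cut a neck of the 1-labeled surface, evaluate a sphere in it, or annihilate two dots become the three relations of $\BN$, up to the signs of their terms. The remaining ones move a dot across a seam or modify the 2-labeled facets at the cost of a sign, and they become identities. We obtain an $\F$-linear 2-functor $\U^{\F}\to\BN^{\F}$. Its composite with $\Phi\otimes\F$ has the required values.
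\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:C}]
Let $\mathrm{wBN}$ be the bicategory whose 1-morphisms are webs and whose 2-morphisms are the morphisms in $\BN$ between the underlying flat tangles. By \cite[Theorem A]{BHPW}, there is a $\Z$-linear equivalence from $\mathrm{wBN}$ to the bicategory of Blanchet foams that sends each web to itself. Its inverse, followed by the forgetful map from webs to flat tangles, replaces the erasing map in the preceding proof. This gives a $\Z$-linear 2-functor $\U\to\BN$, which we compose with $\Phi$.
\end{proof}

\begin{remark}\label{rem:grading}
For $u,v\colon m\to m'$, give a labeling in $\Lambda(u,v)$ the degree $\#X-\#1+m+m'$. Under \eqref{eq:BN} this is the usual degree of a dotted cobordism, so it is additive under every diagram. Replace the objects of $\cP$ by triples $(u,v,d)$ with $d\in\Z$, allow a diagram when the input degrees sum to the output degree, and let $F(u,v,d)$ be the set of labelings of degree $d$. This is how gradings are introduced in \cite[Section 6]{LLS-KST}. The arguments above apply unchanged, and give degree-preserving 2-functors to graded spectral categories and bimodules.
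\end{remark}

\end{document}
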